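\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\def\Xint#1{\mathchoice
	{\XXint\displaystyle\textstyle{#1}}%
	{\XXint\textstyle\scriptstyle{#1}}%
	{\XXint\scriptstyle\scriptscriptstyle{#1}}%
	{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
	\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
		\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
	{\renewcommand\theinnercustomthm{#1}\innercustomthm}
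	{\endinnercustomthm}

\numberwithin{equation}{section}

\begin{document}

\title[Generalized finite distortion and logarithmic weights]{Mappings of generalized finite distortion and logarithmic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C65; Secondary 35R45}
\keywords{Mappings of finite distortion, continuity, differential inclusions, weighted energy estimates}

\begin{abstract}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$, $n \ge 2$, satisfy
	\[ \abs{Df(x)}^n \le K(x) J_f(x) + \Sigma(x) \]
	almost everywhere. Dole\v{z}alov\'a, Kangasniemi and Onninen proved that $f$ is continuous if $K$ is bounded and $\Sigma \in L\log^\mu L_\loc(\Omega)$ for some $\mu > n-1$. We give a short proof of this theorem, including its sharp modulus of continuity. It consists of integrating Morrey's differential inequality against a logarithmic weight and applying H\"older's inequality. Neither higher integrability nor an Orlicz--Sobolev embedding is needed. The same argument gives continuity when $\exp(\lambda K) \in L^1_\loc(\Omega)$ and $\lambda, \mu > n$, which enlarges their range $\mu > \lambda > n+1$.
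\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega \subset \R^n$ is a domain, $n \ge 2$, and $K \colon \Omega \to [1, \infty)$ and $\Sigma \colon \Omega \to [0, \infty)$ are measurable. For $f \in W^{1,n}_\loc(\Omega, \R^n)$, we write $Df \in \cM_n(K, \Sigma)$ if
\begin{equation}\label{eq:distortion}
	\abs{Df(x)}^n \le K(x) J_f(x) + \Sigma(x) \qquad \text{for a.e.\ } x \in \Omega,
\end{equation}
where $\abs{Df}$ is the operator norm and $J_f = \det Df$. The solutions with $\Sigma \equiv 0$ are the \emph{mappings of finite distortion}. Dole\v{z}alov\'a, Kangasniemi and Onninen \cite{DKO} asked which pairs $K, \Sigma$ force all solutions of \eqref{eq:distortion} to be continuous.

Some restriction on $\Sigma$ is unavoidable, since every $W^{1,n}$-map of the form $f = (u, 0, \dots, 0)$ solves \eqref{eq:distortion} with $K = 1$ and $\Sigma = \abs{\nabla u}^n$. As observed in \cite{DKO}, the unbounded function $u(x) = \log\log\log(1/\abs{x})$ gives a $\Sigma$ for which $\Sigma \log^{n-1}(e + \Sigma)$ is integrable near the origin.

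\subsection{Results for bounded $K$}

The main theorem of \cite{DKO} says that any larger power of the logarithm is enough. Our purpose is to give a simple proof of it. We state it together with the modulus of continuity found in \cite{DKO}.

\begin{thm}[{\cite[Theorem 1.2]{DKO}}]\label{thm:main}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$ satisfy $Df \in \cM_n(K, \Sigma)$, where
	\begin{equation}\label{eq:assumptions}
		K \in L^\infty_\loc(\Omega) \qquad \text{and} \qquad \Sigma \log^\mu(e + \Sigma) \in L^1_\loc(\Omega).
	\end{equation}
	If $\mu > n-1$, then $f$ has a continuous representative. Moreover, with $\alpha = (\mu - n + 1)/n$, every point of $\Omega$ has a neighborhood in which
	\begin{equation}\label{eq:modulus}
		\abs{f(y) - f(z)} \le C \log^{-\alpha} \frac{1}{\abs{y - z}}, \qquad y \ne z.
	\end{equation}
\end{thm}

The functions $u(x) = \log^{-\beta}(1/\abs{x})$ with $\beta > \alpha$ show that the exponent $\alpha$ cannot be increased.

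The proof in \cite{DKO} passes through the higher integrability statement $\abs{Df}^n \log^\mu(e + \abs{Df}) \in L^1_\loc(\Omega)$. It uses a reverse H\"older inequality, the localization and level set estimates of \cite{Iwaniec}, a version of Gehring's lemma for Zygmund spaces, and an Orlicz--Sobolev embedding theorem from \cite{IO}. More recently, estimates for the rearrangement of $\abs{Df}$ with the optimal dependence of the exponent on $K$ were given in \cite{HBL}, by considerably heavier methods. In another direction, Kangasniemi and Onninen \cite{KO-null} proved continuity when $K \in L^p_\loc(\Omega)$ and $\Sigma/K \in L^q_\loc(\Omega)$ with $p^{-1} + q^{-1} < 1$, using a superlevel Sobolev inequality and almost weak monotonicity. Their theorem does not cover \eqref{eq:assumptions}, and the modulus it provides is $\log^{-1/n}(1/r)$.

We neither use nor reprove higher integrability. Instead, we replace the factor $\log^\mu(e + \abs{Df(x)})$ by $\log^\mu(1/\abs{x-a})$, where $a$ is an arbitrary point. This weight is radial and does not depend on $f$, and so the corresponding estimate takes only one integration in the radius.

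\begin{thm}\label{thm:weighted}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$ satisfy $Df \in \cM_n(K, \Sigma)$, where \eqref{eq:assumptions} holds for some $\mu > 0$. Then for every $x_0 \in \Omega$, there is an $R \in (0, 1/e)$ such that $\B^n(x_0, 2R) \Subset \Omega$ and
	\[
		\sup_{a \in \B^n(x_0, R)} \int_{\B^n(a, R)} \abs{Df(x)}^n \log^\mu \frac{1}{\abs{x - a}} \dd x < \infty.
	\]
\end{thm}

Theorem \ref{thm:main} follows by applying H\"older's inequality to the Riesz potential of $\abs{Df}$.

Our starting point is the differential inequality of Morrey \cite{Morrey} and Reshetnyak \cite{Reshetnyak} for the energy on concentric balls. It was applied to inequalities of the type \eqref{eq:distortion} in \cite[Section 3]{KO-het} and \cite[Section 3]{DKO}, and these are the arguments closest to ours. Energy estimates with a singular weight centered at an arbitrary point are also classical in elliptic regularity theory; for power weights, see Cordes \cite{Cordes} and Widman \cite{Widman}.

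It is pointed out in \cite{DKO} that Morrey's decay argument reaches only $\mu > n$. Our observation is that the loss comes from passing to a decay estimate, and that the differential inequality itself is strong enough. Indeed, let $E_j$ be the integral of $\abs{Df}^n$ over $\{2^{-j-1} < \abs{x - a} < 2^{-j}\}$. To control $f(a)$, one needs $\sum_j E_j^{1/n} < \infty$. The decay estimate gives $E_j \le C j^{-\mu}$, which suffices only for $\mu > n$. Theorem \ref{thm:weighted} gives $\sum_j j^\mu E_j < \infty$, which suffices for $\mu > n-1$.

\subsection{Results for exponentially integrable $K$}

With a small change in the weight, the argument also applies to unbounded $K$.

\begin{thm}\label{thm:exp}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$ satisfy $Df \in \cM_n(K, \Sigma)$, where
	\[
		\exp(\lambda K) \in L^1_\loc(\Omega) \qquad \text{and} \qquad \Sigma \log^\mu(e + \Sigma) \in L^1_\loc(\Omega).
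	\]
	If $\lambda > \mu > n$, then $f$ has a continuous representative, which locally satisfies \eqref{eq:modulus} with $\alpha = (\mu - n)/n$.
\end{thm}

Since $\mu$ may always be decreased, continuity holds whenever $\lambda, \mu > n$. In \cite[Theorem 1.7]{DKO}, it is shown for $\mu > \lambda > n+1$, with $\alpha = (\lambda - n - 1)/n$. That result follows from Theorem \ref{thm:exp} by decreasing $\mu$ to $\lambda - 1$. For $n = 2$, the threshold for $\mu$ cannot be lowered: for each $\mu < 2$, \cite[Theorem 1.6]{DKO} gives a discontinuous solution for which every $\lambda$ is admissible.

\section{Continuity for bounded distortion}

This section contains the proofs of Theorems \ref{thm:weighted} and \ref{thm:main}. We write
\[
	\ell(r) = \log(1/r).
\]
Once a center $a$ has been fixed, we put $B_r = \B^n(a, r)$. A function of $r$ that appears in an integral over $B_R$ is evaluated at $r = \abs{x - a}$.

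\subsection{Two classical inequalities}

If $f \in W^{1,n}(B_R, \R^n)$, then
\begin{equation}\label{eq:jacobian}
	\int_{B_r} J_f \le c_n r \int_{\partial B_r} \abs{Df}^n \qquad \text{for a.e.\ } r \in (0, R).
\end{equation}
Indeed, let $f$ be smooth, and let $m$ be the mean of $f_1$ over $\partial B_r$. By Stokes' theorem and H\"older's inequality,
\[
	\int_{B_r} J_f = \int_{\partial B_r} (f_1 - m) \, df_2 \wedge \dots \wedge df_n
	\le \norm{f_1 - m}_{L^n(\partial B_r)} \norm{Df}_{L^n(\partial B_r)}^{n-1},
\]
and the Poincar\'e inequality on the sphere gives \eqref{eq:jacobian}. In general, we approximate $f$ in $W^{1,n}$ by smooth maps, and pass to a subsequence whose derivatives converge in $L^n(\partial B_r)$ for a.e.\ $r$.

Second, if $B$ is a ball, $f \in W^{1,1}(B, \R^n)$, and $f_B$ is the mean of $f$ over $B$, then
\begin{equation}\label{eq:riesz}
	\abs{f(a) - f_B} \le C(n) \int_B \frac{\abs{Df(x)}}{\abs{x - a}^{n-1}} \dd x
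\end{equation}
at every Lebesgue point $a \in B$ of $f$. For a.e.\ $a$, this is \cite[Lemma 7.16]{GT}. It extends to all Lebesgue points by averaging, because the mean of $\abs{x - \cdot\,}^{1-n}$ over any ball centered at $a$ is at most $C(n) \abs{x - a}^{1-n}$.

\subsection{The weighted estimate}

We need one lemma, which involves no derivatives of $f$.

\begin{lemma}\label{lem:absorption}
	Let $G, \Sigma \in L^1(B_R)$ be non-negative, and let $w$ be a positive, non-increasing, locally Lipschitz function on $(0, R]$. Suppose that there are a function $A \ge 0$ and a constant $\theta \in (0,1)$ such that
	\begin{equation}\label{eq:morrey}
		\int_{B_r} G \le A(r) \int_{\partial B_r} G + \int_{B_r} \Sigma
	\end{equation}
	and $-A(r) w'(r) \le \theta w(r)$ for a.e.\ $r \in (0, R)$. Then
	\[
		(1 - \theta) \int_{B_R} G w \le w(R) \int_{B_R} G + \int_{B_R} \Sigma w.
	\]
\end{lemma}
\begin{proof}
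	Let $0 < \eps < R$ and $w_\eps(r) = w(\max(r, \eps))$. For every $F \in L^1(B_R)$, Fubini's theorem gives
	\[
		\int_\eps^R \bigl(-w'(r)\bigr) \left( \int_{B_r} F \right) \dd r = \int_{B_R} F \, \bigl(w_\eps - w(R)\bigr).
	\]
	Hence, multiplying \eqref{eq:morrey} by $-w'(r) \ge 0$ and integrating over $(\eps, R)$, we get
	\[
		\int_{B_R} G \, \bigl(w_\eps - w(R)\bigr) \le \theta \int_{B_R} G w_\eps + \int_{B_R} \Sigma w.
	\]
	As $w_\eps$ is bounded, the first term on the right is finite and can be moved to the left. The claim follows by monotone convergence as $\eps \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
	Fix a ball $U \Subset \Omega$ centered at $x_0$, and let $K_\circ = \norm{K}_{L^\infty(U)}$. Choose $R \in (0, 1/e)$ so small that $\B^n(x_0, 2R) \subset U$ and $\ell(R) \ge 2 c_n K_\circ \mu$. Let $a \in \B^n(x_0, R)$, so that $B_R \subset U$.

	Dividing \eqref{eq:distortion} by $K$ and using $1 \le K \le K_\circ$, we see that $G = \abs{Df}^n / K_\circ$ satisfies $G \le J_f + \Sigma$ a.e.\ in $U$. By \eqref{eq:jacobian}, we therefore have \eqref{eq:morrey} with $A(r) = c_n K_\circ r$. For $w = \ell^\mu$ and $0 < r < R$,
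	\[
		-A(r) w'(r) = \frac{c_n K_\circ \mu}{\ell(r)} \, w(r) \le \frac{w(r)}{2}.
	\]
	Thus Lemma \ref{lem:absorption} yields
	\[
		\frac{1}{2K_\circ} \int_{B_R} \abs{Df}^n \ell^\mu \le \ell^\mu(R) \int_U \abs{Df}^n + \int_{B_R} \Sigma \, \ell^\mu.
	\]
	At each $x \in B_R \setminus \{a\}$, either $\ell(\abs{x - a}) \le \log(e + \Sigma(x))$ or $\Sigma(x) \le \abs{x - a}^{-1}$. Consequently,
	\begin{equation}\label{eq:defect}
		\int_{B_R} \Sigma \, \ell^\mu \le \int_U \Sigma \log^\mu(e + \Sigma) + \int_{\B^n(0, 1)} \frac{\ell^\mu(\abs{x})}{\abs{x}} \dd x.
	\end{equation}
	The right hand side is independent of $a$, and it is finite since $n \ge 2$.
\end{proof}

\subsection{The modulus of continuity}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Fix $x_0 \in \Omega$, and take $R$ from Theorem \ref{thm:weighted}. For all $a \in \B^n(x_0, R)$ and $0 < \rho \le R$, H\"older's inequality gives
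	\[
		\int_{B_\rho} \frac{\abs{Df(x)}}{\abs{x - a}^{n-1}} \dd x
		\le C(n) \left( \int_{B_R} \abs{Df}^n \ell^\mu \right)^{\frac{1}{n}}
		\left( \int_0^\rho \ell^{-\frac{\mu}{n-1}}(r) \frac{\dd r}{r} \right)^{\frac{n-1}{n}}.
	\]
	Since $\mu > n-1$, the last factor is a constant multiple of $\ell^{-\alpha}(\rho)$, where $\alpha = (\mu - n + 1)/n$. By Theorem \ref{thm:weighted}, it follows that
	\begin{equation}\label{eq:potential}
		\int_{\B^n(a, \rho)} \frac{\abs{Df(x)}}{\abs{x - a}^{n-1}} \dd x \le C \ell^{-\alpha}(\rho),
	\end{equation}
	with $C$ independent of $a$ and $\rho$.

	Let $y, z \in \B^n(x_0, R/4)$ be distinct Lebesgue points of $f$. Put $d = \abs{y - z} < R/2$ and $B = \B^n((y+z)/2, d)$. For both $a = y$ and $a = z$, we have $a \in B \subset \B^n(a, 2d)$. Hence \eqref{eq:riesz} and \eqref{eq:potential} imply
	\[
		\abs{f(y) - f(z)} \le \abs{f(y) - f_B} + \abs{f(z) - f_B} \le C \ell^{-\alpha}(2d) \le 2^\alpha C \ell^{-\alpha}(d),
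	\]
	where the last step uses $d \le 1/4$. Thus $f$ is uniformly continuous on its Lebesgue set in $\B^n(x_0, R/4)$, and its continuous extension to this ball is a representative satisfying \eqref{eq:modulus}. These local representatives agree on overlaps, being continuous and equal a.e.
\end{proof}

\section{Continuity for exponentially integrable distortion}

In this section, we apply Lemma \ref{lem:absorption} to unbounded $K$. The constant in \eqref{eq:jacobian} now affects the range of $\lambda$. We therefore use the sharp isoperimetric inequality \cite[Chapter II, \S 1]{Reshetnyak}: if $f \in W^{1,n}(B_R, \R^n)$, then
\begin{equation}\label{eq:isoperimetric}
	\dashint_{B_r} J_f \le \left( \dashint_{\partial B_r} \abs{Df}^{n-1} \right)^{\frac{n}{n-1}} \qquad \text{for a.e.\ } r \in (0, R).
\end{equation}
The passage from \eqref{eq:isoperimetric} to \eqref{eq:morrey} is as in \cite{OZ} and \cite[Lemma 3.3]{DKO}, and our weight is modeled on the integrating factor in the latter. For convenience, we repeat the statement to be proved.

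\begin{customthm}{\ref{thm:exp}}
	Let $f \in W^{1,n}_\loc(\Omega, \R^n)$ satisfy $Df \in \cM_n(K, \Sigma)$, where
	\[
		\exp(\lambda K) \in L^1_\loc(\Omega) \qquad \text{and} \qquad \Sigma \log^\mu(e + \Sigma) \in L^1_\loc(\Omega).
	\]
	If $\lambda > \mu > n$, then $f$ has a continuous representative, which locally satisfies \eqref{eq:modulus} with $\alpha = (\mu - n)/n$.
\end{customthm}

\begin{proof}
	Fix $U = \B^n(x_0, 2R) \Subset \Omega$ with $R < 1/e$, and let $a \in \B^n(x_0, R)$. Note that $\ell \ge 1$ on $(0, R]$. All constants below are independent of $a$. Define
	\[
		g(x) = \abs{x - a}^n e^{\lambda K(x)}, \quad
		h(r) = \dashint_{\partial B_r} g, \quad
		k(r) = \left( \dashint_{\partial B_r} K^{n-1} \right)^{\frac{1}{n-1}}.
	\]
	In polar coordinates, the assumption on $K$ gives
	\begin{equation}\label{eq:h}
		\int_0^R h(r) \frac{\dd r}{r} = C(n) \int_{B_R} e^{\lambda K} \le C.
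	\end{equation}
	Moreover, $\lambda K = n\ell + \log g \le n \ell + (n-1) g^{1/(n-1)}$. Minkowski's inequality on $\partial B_r$ hence shows that
	\begin{equation}\label{eq:k}
		\lambda k \le n \ell + (n-1) h^{\frac{1}{n-1}} \le n (\ell + 1 + h).
	\end{equation}

	Let $G = \abs{Df}^n / K$, so that $G \le J_f + \Sigma$. By \eqref{eq:isoperimetric} and H\"older's inequality,
	\[
		\int_{B_r} J_f \le \frac{r k(r)}{n} \int_{\partial B_r} G
	\]
	for a.e.\ $r \in (0,R)$. In view of \eqref{eq:k}, we have \eqref{eq:morrey} with $A(r) = r(\ell(r) + 1 + h(r))/\lambda$. We choose
	\[
		w(r) = \exp \left( \mu \int_r^R \frac{1}{\ell(s) + 1 + h(s)} \frac{\dd s}{s} \right),
	\]
	for which $-A w' = \theta w$ a.e., where $\theta = \mu/\lambda < 1$. To compare $w$ with $\ell^\mu$, observe that
	\[
		0 \le \frac{1}{\ell} - \frac{1}{\ell + 1 + h} \le \frac{1}{\ell^2} + h.
	\]
	By \eqref{eq:h}, the integral of the right hand side over $(0, R)$ with respect to $\dd s/s$ is at most $C$. Since $\int_r^R (s\ell(s))^{-1} \dd s = \log(\ell(r)/\ell(R))$, it follows that $C^{-1} \ell^\mu \le w \le \ell^\mu$. Now Lemma \ref{lem:absorption} and the estimate \eqref{eq:defect}, which does not involve $K$, yield
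	\begin{equation}\label{eq:weighted_exp}
		\int_{B_R} \frac{\abs{Df}^n}{K} \, \ell^\mu \le C.
	\end{equation}

	Finally, Jensen's inequality and \eqref{eq:k} give
	\[
		\dashint_{\partial B_r} K^{\frac{1}{n-1}} \le k^{\frac{1}{n-1}}(r) \le C \bigl( \ell^{\frac{1}{n-1}}(r) + h(r) \bigr).
	\]
	For $0 < \rho \le R$, we combine this with H\"older's inequality and \eqref{eq:weighted_exp} to obtain
	\begin{align*}
		\left( \int_{B_\rho} \frac{\abs{Df(x)}}{\abs{x - a}^{n-1}} \dd x \right)^{\frac{n}{n-1}}
		&\le C \int_{B_\rho} K^{\frac{1}{n-1}} \, \ell^{-\frac{\mu}{n-1}} \frac{\dd x}{\abs{x - a}^n} \\
		&\le C \int_0^\rho \ell^{-\frac{\mu - 1}{n-1}}(r) \frac{\dd r}{r}
			+ C \ell^{-\frac{\mu}{n-1}}(\rho) \int_0^\rho h(r) \frac{\dd r}{r} \\
		&\le C \ell^{-\frac{\mu - n}{n-1}}(\rho),
	\end{align*}
	where the last step uses $\mu > n$ and \eqref{eq:h}. This is \eqref{eq:potential} with $\alpha = (\mu - n)/n$, and the last paragraph of the proof of Theorem \ref{thm:main} applies without change.
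\end{proof}

\end{document}
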